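# Exact Exponents of the Activity-Centred Pattern in Tilted Interface Depinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-distance form of the mean profile seen from the active site in the extremal bond model of interface depinning. At every nonzero tilt, we prove that the height-gradient pattern summed out to distance $r$ is positive and of order $\sqrt r$ on each side, and that its odd part is of smaller order. The active site jumps farther than $r$ with probability $r^{-1+o(1)}$. Thus $\theta_+=1/2$ and $\pi_+=2$, a pair of values that the known integral equation for the pattern cannot produce. We also find a symmetry of the profile that is exact at all tilts and system sizes.

---

When a pinned interface is driven by extremal dynamics, only its weakest link yields at each step, and the point of growth wanders over all length scales [1,2]. Krishnamurthy and Barma [3] discovered that an observer who travels with this point sees a definite mean shape. In this Letter we obtain the exponent of that shape for a tilted interface, working directly from the microscopic rules.

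The activity-centred pattern of Ref. [3] is

$$\Psi(r)=\tfrac12\left[\langle\nabla h(R(t)+r)\rangle-m\right],\tag{1}$$

with $R(t)$ the active site and $m$ the mean slope. Its even and odd parts $\Psi_\pm$ were found to decay with exponents $\theta_\pm$. The corresponding parts of the distribution $P(l)$ of jumps of $R$ have exponents $\pi_\pm$. For $m\ne0$, simulations gave $\theta_+=0.46\pm0.05$ and $\pi_+=2.00\pm0.02$. An integral equation that neglects correlations between jumps predicts $\theta_+=3-2\pi_++\pi_-$. Since $\pi_-\ge\pi_+$, this is at least $1$ when $\pi_+=2$. The disagreement was noted in Ref. [3], and the refined description of Ref. [4] is also approximate.

The value $\pi_+=2$ and the roughness exponent $1/2$ are expected from scaling and from random-walk arguments for directed models [2,4–6]. Rigorous results have recently appeared for the related Bak–Sneppen model [7]. We know of no earlier derivation of $\theta_+$, and of no proof of any of these exponents in the model of Ref. [3].

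Our results are as follows. In (I) and (II), fix $0<m<1$; negative tilts follow by reflection. Let the size $L$ tend to infinity along any sequence for which all $\Psi(r)$ and $P(l)$ converge. Such sequences exist by compactness, and the positive constants $c,C$ do not depend on the choice.

**(I)** For all large $r$,

$$c\sqrt r\le\sum_{j=1}^r\Psi(\pm j)\le C\sqrt r,\qquad\sum_{j=1}^r\Psi_-(j)=o(\sqrt r).\tag{2}$$

**(II)** The jumps satisfy

$$Q(r)\equiv1-\sum_{|l|\le r}P(l)=r^{-1+o(1)}.\tag{3}$$

**(III)** Take any $L$ and any tilt. Let every column that advances in a step serve as an origin, measure heights from the midpoint of its advance, and average the interfaces before and after the step. The resulting mean height profile is exactly odd in $r$. At zero tilt it vanishes identically.

Equations (2) and (3) give $\theta_+=1/2$ and $\pi_+=2$ in summed form. The mechanism behind (I) is that growth reaches the active site from the uphill side. The interface there must lie above a percolation path of slope $m$, and with probability bounded away from zero it clears that path by a distance of order $\sqrt r$.

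In the model, the vertices are the points $(x,y)\in\mathbb Z^2$ with $x+y$ odd, and bonds join diagonal neighbours. The bonds carry independent labels, uniform on $[0,1]$. The faces, called cells, are centred at the points with $x+y$ even, and $o=(0,0)$. An interface is a path $h(x)$ along bonds with $h(x+L)=h(x)+M$. The labels have the same periodicity, and $M=mL+O(1)$.

At each step the interface bond with the smallest label is selected. If $v=(x_v,y_v)$ is the cell above it, then $h(x)$ becomes $\max\{h(x),\,y_v+1-|x-x_v|\}$, with periodic repetition. This invades a diagonal strip of cells and raises each column of the strip by $2$. We call $v$ the *leader* of the step. Reading upward links as particles and downward links as holes gives the exchange rule of Ref. [3], at density $(1+m)/2$.

The steady state can be built from the labels. Call an interface a gate if its labels exceed $1/2$ and all other bonds touching it have labels below $1/2$. A trajectory starting below a gate can pass it only by selecting one of its bonds. At that moment all labels on the interface exceed $1/2$, so the interface coincides with the gate. Gates occur at arbitrarily low heights. They therefore determine a unique doubly infinite trajectory, which every other trajectory eventually joins. Its law $\mathbb P_L$ is invariant under all translations of the cells.

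Let $h_v^-$ and $h_v^+$ be the interfaces just before and after the invasion of $v$. Let $A_v$ be the indicator that $v$ is a leader, and put $A=A_o$. By the ergodic theorem for vertical shifts, time averages seen from the active site are averages under $\mathbb P_L$ conditioned on $A=1$. Without this conditioning they are the averages in (III).

Statement (III) now follows. For $k\equiv r \pmod 2$,

$$\mathbb P_L\big(h_o^-(r)>k\big)=\mathbb P_L\big(h_o^+(-r)<-k\big),\tag{4}$$

because each side is the probability that a given cell is invaded strictly after its translate by $(r,k)$. Hence the mean of $h_o^-(r)+h_o^+(r)$ is odd in $r$. For $M=0$ it is also even, by reflection, and so is zero.

For (I) and (II) we use the link with directed percolation [8,9]. A path along bonds, directed in $x$, is *$f$-strong* if all its labels exceed $f$. A path of adjacent cells is *$f$-open* if each upward step crosses a label at most $f$; downward steps are unrestricted. An $f$-open path cannot pass from below an $f$-strong path to above it within the columns that the latter spans. Also, the pointwise maximum and minimum of two $f$-strong paths are $f$-strong.

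We give each cell a parent. The parent of a leader is the cell beneath the selected bond. The parent of any other cell is its neighbour in the strip, in the direction of the leader. Repeating this defines the ancestral line, which we draw on the unrolled cylinder.

For $f<1/2$, an $f$-avalanche [2] begins when a label above $f$ is selected, and ends just before this next happens. Its first leader is its *root*. Every later bond selected in the avalanche was exposed during it. So the root $z=z_f(v)$ of the avalanche that invades $v$ is either $v$ or an ancestor of $v$. It has three properties:

(a) The ancestral line from $z$ to $v$ is $f$-open.

(b) The interface $S=h_z^-$ is $f$-strong. It passes directly beneath $z$, lies above all ancestors of $z$, and satisfies $S\le h_v^-$.

(c) Every cell invaded no earlier than $z$ and no later than $v$ has root $z$, up to a period.

We need several estimates for independent labels in the plane, with $f<f_{DP}=1-p_{DP}\le1/2$. Given a vertex, let the edge $g(x)$ be the greatest height reached $x$ columns to the right by an $f$-strong path starting at or below that vertex. Let $\beta$ be the highest such path that is infinite. We use the following facts from Ref. [10].

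- The limit $s(f)=\lim g(x)/x$ exists. It decreases continuously from $s(0)=1$ to $s(f_{DP})=0$, and $s(f')-s(f)\ge2(f-f')$ for $f'<f$.
- The probability that $g(x)$ is below its starting height is exponentially small in $x$.
- The probability that none of $k$ given vertices in a column percolates, meaning that it starts an infinite rightward strong path, is exponentially small in $k$.
- The cluster of a vertex dies exactly when its edge $g$ crosses the corresponding lower edge.

Define $f_\lambda$ and $f_c$ by

$$s(f_\lambda)=m+\lambda,\qquad f_c=f_0,\tag{5}$$

and fix $f_*\in(f_c,f_{DP})$. By monotonicity the exponential bounds are uniform in $f\le f_*$. By the last fact, so is the exponential tail of the length of a finite cluster.

A break column is one in which the edge vertex percolates; there $g=\beta$. Kuczek [11] showed that the increments between break columns are independent and identically distributed, and that $g$ obeys a central limit theorem with positive variance (see also Ref. [12]). The spacings have uniform exponential tails. Indeed, test the edge vertex, and test again whenever the tested cluster dies. A break column is then found after a geometric number of finite lifetimes. Testing two independent edges at once gives the same conclusion for their common break columns.

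Let $B_v^f$ be the highest doubly infinite $f$-strong path below the cell $v$, and $\Lambda_v^f$ the lowest one above it. Let $\Gamma$ be $g$, $\beta$, or either half of $B_v^f$, measured from its starting vertex or cell. Then, for all $q\ge2$ and uniformly in $f\le f_*$,

$$\Big\|\max_{0\le x\le n}|\Gamma(x)-s(f)x|\Big\|_q\le C_q\sqrt n,\qquad\mathbb E\,\Gamma(n)=s(f)n+O(n^{1/4}).\tag{6}$$

For $g$ and $\beta$, apply the maximal moment inequality and Wald's identity to the centred increments. The initial piece and the largest spacing contribute $O(\log n)$.

For $B_v^f$, split the $k^2$ vertices below $v$ into $k$ equal groups. Except with probability $Cke^{-ck}$, each group contains a vertex that percolates leftwards, and one of these also percolates rightwards. So, apart from an event of probability smaller than any power of $1/n$, each half of $B_v^f$ lies between two paths $\beta$ started $n^{1/4}$ apart. This proves (6). The same decomposition gives Donsker's theorem for $g$ and $B_v^f$ at $f=f_c$, with variance $\sigma^2>0$. Thus $B_v^f$ is V-shaped with slopes $\pm s(f)$, and by reflection $\Lambda_v^f$ is an inverted V.

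We also need a *comparison principle*. Let $\Gamma$ be $\beta$ or $B_v^f$. Consider the event that some $f'$-strong path stays strictly above $\Gamma$ over a bounded interval, with a restriction on its starting height. The probability of this event can only increase if that path is sought in an independent medium.

To prove this, first replace $\Gamma$ by the highest path spanning a large finite set of columns. It equals a given path $\gamma$ exactly when $\gamma$ is strong and has no admissible strong detour above it. The second condition is decreasing in the labels off $\gamma$, while the event considered is increasing in those labels. Harris's inequality [13], that such events are negatively correlated, gives the claim. As the set of columns grows, the finite path eventually agrees with $\Gamma$ on any bounded interval.

One consequence is a ruin estimate. Let $f_c/2\le f'\le f\le f_c$ and $\mu=s(f')-s(f)$, and let $\beta$ be the level-$f$ path started at or below height $-J$. If $\mu^2j\le c$ and $J\ge\log(j+2)$, then

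$$\mathbb P\big(\text{an }f'\text{-strong path from height}\le0\text{ stays strictly above }\beta\text{ for }j\text{ columns}\big)\le\frac{CJ}{\sqrt j}.\tag{7}$$

By comparison we may use two independent edges. Their difference $W$ at common break columns is a random walk. Its steps have exponential tails, mean in $[0,C\mu]$, and second moment at least $c$. The last bound holds because opposite unit moves of the two edges have probability bounded below. The walk makes at least $c'j$ steps within $j$ columns, except with exponentially small probability.

Put $H=\sqrt j$; we may assume $J\le H$. Let $\tau$ be the exit time of $W$ from $(0,H)$, capped at $c'j$. The starting value and the largest step have $L^2$ norm $O(J)$. Optional stopping for $W$ and $W^2$ gives

$$\mathbb EW_\tau^+\le CJ+C\mu\,\mathbb E\tau,\qquad c\,\mathbb E\tau\le\mathbb EW_\tau^2\le2H\,\mathbb EW_\tau^++CJ^2.$$

Since $\mu H$ is small, $\mathbb E\tau\le CJH$ and $\mathbb EW_\tau^+\le CJ$. Survival requires that $W_\tau\ge H$ or that $\tau$ reach its cap. Markov's inequality then gives (7).

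We return to the cylinder and locate the ancestors of $o$. Let $\ell(\lambda)$ be the largest value of $|x|$ on the ancestral line from $z_{f_\lambda}(o)$ to $o$. It is nonincreasing in $\lambda$. Put

$$N=\lfloor L/2\rfloor,\qquad D=L^{2/3},\qquad\delta=L^{-1/10},\qquad\eta=2D/N.$$

The labels within $N$ columns of a cell $v$ are independent, and we complete them to an independent planar medium. By (6), two things hold over these columns except with probability $O(L^{-q/6})$. The path $B_v^f$ stays above $y_v+s|x-x_v|-D$, and no $f$-strong path passing below $v$ exceeds $y_v+s|x-x_v|+D$.

With probability tending to $1$, both hold at the three levels $f_{-\delta},f_\delta,f_{2\delta}$ for all $O(L^2)$ cells of the cylinder in the band $|y-Mx/L|\le5L$. We work on this event. Cut a path each time it has moved $N$ columns, tracing open paths backwards. As long as the cuts lie in the band, an $f$-open path from $w$ to $v$ and an $f$-strong interface $S$ satisfy

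$$y_w-y_v\ge(s-\eta)|x_w-x_v|-D,\qquad|S(x)-S(x')|\le(s+\eta)|x-x'|+2D.\tag{8}$$

Along any interface, $y-Mx/L$ varies by at most $L$. The ancestors of $o$ lie below $h_o^+$, so they have $y-Mx/L\le L+1$. Back to $z=z_{f_\delta}(o)$ they also have $y\ge(m+\delta-\eta)|x|-D$, which keeps each successive cut in the band. Together these bounds give $\ell(\delta)\le2L/\delta$.

Now let $v$ lie on the line between $z_{f_{2\delta}}(o)$ and $o$. By (a), (b) and (8),

$$
\begin{aligned}
y_v&\ge(m+2\delta-\eta)|x_v|-D,\\
y_z-y_v&\ge(m+\delta-\eta)(|x_z|-|x_v|)-D,\\
y_z&\le(m+\delta+\eta)|x_z|+2D.
\end{aligned}
$$

Hence $\delta|x_v|\le2\eta|x_z|+4D$, and

$$\ell(2\delta)\le CL^{13/15}.\tag{9}$$

The same event fixes the side from which growth arrives. Trace the ancestral line back until it first reaches $|x|=N$. It crosses no selected label above $f_{-\delta}$ on the way. Otherwise, at the first such label, (b) would give an $f_{-\delta}$-strong interface in the band, and by (8) such an interface cannot rise by $M$ over a period. The line therefore stays between $(m-\delta)|x|-D$ and $h_o^+$. So it does reach $|x|=N$, at a cell $b$ of positive height.

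By (9), $b$ is an ancestor of $z_{f_{2\delta}}(o)$, and so it lies below the corresponding interface $S$. Since $S(0)<0$,

$$S(-N)=S(L-N)-M\le(m+2\delta+\eta)(L-N)+2D-M<0.$$

Consequently $x_b=+N$: the line leaves on the uphill side.

We next sharpen (9) by descending through the scales. For a positive integer $u$, let $\mathcal G(f,n,u)$ be the event that, for all $|x|\le n$:

- each $B_v^f$ with $v=o$ or $v=(0,\pm4u)$ is within $u$ of $y_v+s|x|$;
- the left and right edges from $(0,-1)$ are within $u$ of $s|x|$.

By (6), this event fails with probability at most $C_q(\sqrt n/u)^q$.

Suppose that $\mathcal G$ holds at levels $f_{\lambda/2}$ and $f_\lambda$, and that $\ell(\lambda/2)\le\min(n,N)$. By (b), the root $z=z_{f_{\lambda/2}}(o)$ has height at most $(m+\lambda/2)|x_z|+u+1$. It is therefore below $B_{(0,4u)}^{f_{\lambda/2}}$, and by (a) so is the whole line from $z$ to $o$. The part from $z_{f_\lambda}(o)$ to $o$ is also above $B_o^{f_\lambda}$. On that part,

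$$(m+\lambda)|x|-u\le y\le(m+\lambda/2)|x|+5u,$$

so $\ell(\lambda)\le12u/\lambda$.

Fix $0<\lambda\le(1-m)/2$ and $n\ge24\lambda^{-2}$. Set $\lambda_k=2^{-k}\lambda$, $n_k=2^{10k}n$ and $u_k=\lfloor\lambda_kn_k/12\rfloor$. For the last $k$ with $\lambda_k\ge2\delta$ we have $n_k\ge(\lambda/4)^{10}L$, so (9) gives $\ell(\lambda_k)\le n_k$ for large $L$. The preceding argument passes from $\ell(\lambda_{k+1})\le n_{k+1}$ to $\ell(\lambda_k)\le n_k$. It fails with probability at most

$$C_q(\sqrt{n_{k+1}}/u_k)^q\le C_q'\,(2^{4k}\lambda\sqrt n)^{-q}.$$

Summing over $k$, we obtain for every $q$

$$\limsup_{L\to\infty}\mathbb P_L\big(\ell(\lambda)>n\big)\le C_q(\lambda\sqrt n)^{-q}.\tag{10}$$

For smaller $n$ this holds after enlarging $C_q$.

We can now take $L\to\infty$. The labels, the parents and the order of invasion lie in a compact product space. Along a further subsequence, $\mathbb P_L$ converges to a translation-invariant law $\mathbb P$ under which the labels are independent. Relations among finitely many cells that hold for all large $L$ persist in the limit.

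The ancestral segments we use stay in a fixed box with probability close to $1$, uniformly in large $L$. The segment from a root to $o$ lies in $|x|\le\ell(\lambda)$, between $B_o^{f_*}$ and $h_o^+$. The nearest ancestor in column $r>0$ has height at most $r$, so the segment from it to $o$ lies in the bounded region between $B_o^{f_*}$ and $\Lambda_{(r,r)}^{f_*}$.

Hence (a)–(c) hold under $\mathbb P$ for $f<f_c$, with no ambiguity of period, and so do (4) and (10). Moreover, almost surely:

(d) The ancestral line of every cell is $f_c$-open and visits every column to the right of that cell.

A fixed box contains a root with probability at least $1/2$, so $\mathbb EA\ge c$. Writing $X_r=h_o^-(r)-mr$ and summing (1), we have

$$2\sum_{j=1}^r\Psi(\pm j)=\pm\frac{\mathbb E[AX_{\pm r}]}{\mathbb EA}+O(1).\tag{11}$$

To prove (I), we first bound the size of $X_r$. Write $B=B_o^{f_c}$ and let $r>0$. By (d), column $r$ contains an ancestor of $o$ above $B$. Therefore $h_o^+(r)\ge B(r)+2$, and

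$$h_o^-(r)\ge B(r).\tag{12}$$

For an upper bound, take $\lambda=r^{-1/2}$, $n=tr$ and $u=\lceil t\sqrt r\rceil$, with $t\ge1$. Except with probability $C_qt^{-q/2}$, both $\ell(\lambda)\le n$ and $\mathcal G(f_\lambda,n,u)$ hold. As before, $z=z_{f_\lambda}(o)$ then lies below $B_{(0,4u)}^{f_\lambda}$. So do all cells invaded before $z$, by (b). So do all remaining cells invaded no later than $o$, by (a) and (c). Thus $X_r\le\sqrt r+5u$. Combining this with (12), and using (4) for the downhill side, we find

$$\|X_{\pm r}\|_q\le C_q\sqrt r\quad\text{for every }q.\tag{13}$$

The central step is to improve (12) by a positive multiple of $\sqrt r$. Take

$$\lambda=K/\sqrt r,\qquad n=\lfloor\kappa r\rfloor,\qquad d=\alpha\sqrt n,$$

where $K>1$ and $\kappa,\alpha\in(0,1)$ are constants to be chosen. Write $B'=B_o^{f_\lambda}$, and let $b$ be the nearest ancestor of $o$ in column $r$.

If $b$ is above $B'$, then $h_o^-(r)\ge B'(r)$. Otherwise the line from $b$ to $o$ crosses $B'$, so $b$ is an ancestor of $z_{f_\lambda}(o)$. By (d), $b$ and its ancestors lie above $B$ and visit every column $x\ge r$. By (b), there is then an $f_\lambda$-strong interface $S\le h_o^-$ with $S>B$ on all of $[r,\infty)$.

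Consider two events that depend only on the labels:

- $E_1$: $B'(r)\ge B(r)+d$.
- $E_2$: no $f_\lambda$-strong path starts in column $r$ at height at most $B(r)+d$ and stays strictly above $B$ on $[r,r+n]$.

If both occur, each of the two cases gives $h_o^-(r)\ge B(r)+d$. Together with (12), this shows that

$$X_r\ge Y_r\equiv B(r)-mr+d\,\mathbf 1_{E_1\cap E_2}.\tag{14}$$

By (6), $E_1$ fails with probability at most $C/(K-1)^2$. We choose $K$ to make this at most $1/10$.

Let $g$ and $g'$ be the edge displacements at levels $f_c$ and $f_\lambda$ in a single medium independent of $B$. The comparison principle gives

$$\mathbb P(E_2^c)\le\mathbb P\big(g'(n)-g(n)>d\big)+\mathbb P\big(g(n)+2d>B(r+n)-B(r)\big).$$

Since $g'\ge g$, Markov's inequality and (6) bound the first term by $K\sqrt\kappa/\alpha+o(1)$. The second tends to the probability that a standard normal variable is below $\sqrt2\,\alpha/\sigma$. We choose $\alpha$ so that this limit is at most $6/10$, and then $\kappa$ so that $K\sqrt\kappa/\alpha\le1/10$. For large $r$ it follows that $\mathbb P(E_1\cap E_2)\ge1/10$, and

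$$\mathbb EY_r\ge d/10-O(r^{1/4})\ge c\sqrt r.\tag{15}$$

It remains to handle the factor $A$ in (11). By the mean ergodic theorem, averages of $A_v$ over growing boxes converge in $L^2$ to a translation-invariant variable $\bar A$. This variable is independent of the labels, because their law is ergodic.

Let $X_r(v)$ be $X_r$ measured from $v$, and put $k=|x_v|+|y_v|$. Both $v$ and $o$ are invaded no earlier than $(0,-k)$ and no later than $(0,k)$. By translation invariance, $h_{(0,k)}^-(r)-h_{(0,-k)}^-(r)$ has mean $2k$. Since interfaces have slopes $\pm1$, we get $\mathbb E|X_r(v)-X_r|\le3k$ for every $r$. Therefore

$$\mathbb E[AX_r]=\mathbb E[A_vX_r(v)]=\mathbb E[A_vX_r]+O(k).$$

Average this over a box, let $|r|\to\infty$, and then let the box grow. By (13) and the Cauchy–Schwarz inequality,

$$\mathbb E[AX_{\pm r}]=\mathbb E[\bar AX_{\pm r}]+o(\sqrt r).\tag{16}$$

Equations (14) and (15) give $\mathbb E[\bar AX_r]\ge\mathbb EA\,\mathbb EY_r\ge c\sqrt r\,\mathbb EA$. The proof of (4) remains valid with the invariant weight $\bar A$, so $\mathbb E[\bar AX_{-r}]=-\mathbb E[\bar AX_r]+O(1)$. With (11), (13) and (16), this proves (I).

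We turn to the jumps. Fix a small $\epsilon>0$, let $\lambda\to0$, and put

$$\Delta=f_c-f_\lambda\le\lambda/2,\qquad J=\lceil\lambda^{-\epsilon}\rceil.$$

Constants may now depend on $\epsilon$. We call a term negligible if it is smaller than every power of $\lambda$.

Let $\omega_f(v)$ be the greatest horizontal distance reached by an $f$-open path from $v$ that stays above $h_v^-$. If $v$ is a root, this bounds the reach of its avalanche. Such a path lies between $h_v^-$ and $\Lambda_v^f$. For fixed $j$, the event $\omega_f(v)\ge j$ can therefore be approximated in finite boxes, and its probability passes to the limit $L\to\infty$.

At $|x|=\lfloor\lambda^{-2-\epsilon}\rfloor$, equations (6) and (13) give

$$\Lambda_o^{f_\lambda}(x)<-(m+\lambda/2)|x|<h_o^-(x),$$

except with negligible probability. No cell then fits between the two paths in these columns. By (6) and (10), the root of $o$ lies in a box of size polynomial in $1/\lambda$, with a negligible exception. A union bound over that box gives

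$$\mathbb P\big(\omega_{f_\lambda}(z_{f_\lambda}(o))\ge\lambda^{-2-\epsilon}\big)\ \text{is negligible}.\tag{17}$$

Next, for $f_\lambda\le f<f_c$ and $0\le j\le\lambda^{-3}$, we claim that

$$\mathbb P\big(o\text{ is an }f\text{-root},\ \omega_f(o)\ge j\big)\le\frac{C\Delta\lambda^{1-2\epsilon}}{\sqrt{j+1}}+\text{negligible}.\tag{18}$$

On this event $S=h_o^-$ is $f$-strong, and the parent of $o$ is one of the cells $o'=(\pm1,-1)$. By (6) we may discard a negligible event and assume that

$$B_{o'}^{f_c}(1)\ge-J,\qquad\Lambda_o^f(-1)\le J,\qquad\Lambda_o^f(J)<0<B_{o'}^{f_c}(J).$$

Three further events must then occur.

First, by (d), one of the two bonds beneath $o$ has its label in $(f_\lambda,f_c]$. This has probability at most $2\Delta$.

Second, (b) and (d) give $S>B_{o'}^{f_c}$ on $x\ge1$. So an $f_\lambda$-strong path starts in column $1$ at height at most $0$, and stays strictly above the level-$f_c$ path $\beta$ started there at $-J$. By (7), applied over $c\lambda^{-2}$ columns, this has probability at most $CJ\lambda$.

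Third, the avalanche cannot reach column $J$. If $j>J$, it must therefore reach column $-j$. Then an $f$-strong path, namely $S$, starts in column $-1$ at height at least $-2$. As far as column $-j$, it stays strictly below the lowest infinite leftward $f$-strong path started in column $-1$ at or above height $J$. By (7) with $\mu=0$, rotated through $180^\circ$, such a path exists with probability at most $CJ/\sqrt{j+1}$. For $j\le J$ this factor is at least $1$, and we omit the event.

The three events involve disjoint sets of bonds: those between columns $-1$ and $1$, those to the right of column $1$, and those to the left of column $-1$. Multiplying their probabilities proves (18).

The upper bound in (3) follows. If a selected label is at most $f_\lambda$, the preceding step belongs to the same $f_\lambda$-avalanche. So (17), together with (18) at $j=0$, gives

$$Q(3\lambda^{-2-\epsilon})\le C\lambda^{2-2\epsilon}.\tag{19}$$

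For the lower bound we count bonds at finite $L$. Let $\nu_L(f)$ be the expected number, among the two bonds beneath $o$, that lie on some visited $f$-strong interface. The first such interface through a bond marks the end of the $f$-avalanche that exposed it. Let $\nu_L(f,k)$ count only those bonds within distance $k$ of the last active site of that avalanche. If $l$ is the jump into the step that invades $o$, then

$$\mathbb P_L(A=1,\ |l|>k)\ge\int_0^{f_c}\frac{\nu_L(f)-\nu_L(f,k)}{1-f}\,df.\tag{20}$$

To see this, give a bond the label $1$. Consider the first time at which it lies on the interface and all other labels there exceed $f$. Whether this time exists, and which site was active just before it, depend only on the other labels. With its true label restored, the bond lies on a visited $f$-strong interface exactly when this time exists and its label exceeds $f$. If its label equals $f$, it is selected exactly when this time exists, and it is selected at that time. Integrating over the label gives (20).

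We bound the two terms in the integrand separately. An avalanche of reach $\omega$ leaves at most $2\min(k,\omega)+2$ new bonds within distance $k$ of its last active site. By translation invariance we may count these bonds from the root. Summing (18) over $0\le j\le k$, we obtain, for $f_\lambda\le f<f_c$ and $1\le k\le\lambda^{-3}$,

$$\limsup_L\nu_L(f,k)\le C\Delta\lambda^{1-2\epsilon}\sqrt k+\text{negligible}.\tag{21}$$

For the other term, write $\lambda'=s(f)-m$. Take $n$ to be a large multiple of $\lambda'^{-2}$, and $u$ a large multiple of $\sqrt n$. With probability at least $1/2$, both $\ell(\lambda')\le n$ and $\mathcal G(f,n,u)$ hold. For $z=z_f(o)$ and $S=h_z^-$, we then have

$$S(x_z)\ge B_o^f(x_z)>B_{(0,-4u)}^f(x_z).$$

By the maximality of the last path, $S$ passes above the cell $(0,-4u)$. It also passes below $o$, so it contains one of $O(u)$ specified bonds. This event passes to large $L$, and gives

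$$\liminf_L\nu_L(f)\ge c\,(s(f)-m)\ge2c\,(f_c-f).\tag{22}$$

First apply these bounds with $f=f_\lambda$ and $k=\lceil3\lambda^{-2-\epsilon}\rceil$. By (17), the difference $\nu_L(f)-\nu_L(f,k)$ is then negligible in the limit. So (21) and (22) force $\Delta\ge\lambda^{1+3\epsilon}$ for small $\lambda$.

Now take $k=\lfloor\lambda^{-2+6\epsilon}\rfloor$ and $f\in[f_\lambda,f_\lambda+\Delta/2]$. The bound (22) is at least $c\Delta$, while the bound (21) is $o(\Delta)$. Fatou's lemma in (20) yields

$$Q(\lambda^{-2+6\epsilon})\ge c\Delta^2\ge c\lambda^{2+6\epsilon}.\tag{23}$$

Since $\epsilon$ is arbitrary, (19) and (23) prove (II).

To sum up, the extremal bond model has $\theta_+=1/2$ and $\pi_+=2$ at every nonzero tilt, and the summed excess slope is positive on both sides of the active site. The disagreement with the integral equation observed in Ref. [3] therefore persists in the infinite system. Equations (2) and (13) also show that the roughness exponent seen from the active site is $1/2$. In the untilted case, (III) shows that the observed cusp disappears when every advancing column is counted in place of the leader alone. We have not proved pointwise asymptotics for $\Psi$ and $P$, or uniqueness of the infinite-volume limit. The exact values of the subleading exponents $\theta_-$ and $\pi_-$, and of the untilted pattern exponent, remain open.

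**References**

[1] K. Sneppen, Phys. Rev. Lett. **69**, 3539 (1992).

[2] M. Paczuski, S. Maslov and P. Bak, Phys. Rev. E **53**, 414 (1996).

[3] S. Krishnamurthy and M. Barma, Phys. Rev. Lett. **76**, 423 (1996); arXiv:cond-mat/9601013.

[4] S. Krishnamurthy and M. Barma, Phys. Rev. E **57**, 2949 (1998); arXiv:cond-mat/9803234.

[5] L.-H. Tang, M. Kardar and D. Dhar, Phys. Rev. Lett. **74**, 920 (1995).

[6] S. Maslov and Y.-C. Zhang, Phys. Rev. Lett. **75**, 1550 (1995).

[7] O. Hénard, arXiv:2608.10992 and arXiv:2611.21862 (2026).

[8] H. Leschhorn and L.-H. Tang, Phys. Rev. E **49**, 1238 (1994).

[9] D. Dhar, M. Barma and M. K. Phani, Phys. Rev. Lett. **47**, 1238 (1981). For a rigorous use of a similar duality, see M. Holmes and T. S. Salisbury, arXiv:1307.2787.

[10] R. Durrett, Ann. Probab. **12**, 999 (1984).

[11] T. Kuczek, Ann. Probab. **17**, 1322 (1989).

[12] A. Sarkar and R. Sun, Electron. J. Probab. **18**, no. 21 (2013).

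[13] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
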